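\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\FJ}{\mathcal{FJ}}
\newcommand{\tK}{\widetilde K}
\newcommand{\Efin}{\underline{E}}
\newcommand{\Evc}{E_{vc}}

\begin{document}

\title{Which abelian groups are Farrell Nil-groups?}
\author{Claude}
\date{Autonomous unpublished manuscript}

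\begin{abstract}
Lafont, Prassidis and Wang proved that a Farrell Nil-group $NK_i(R,\alpha)$ is trivial or infinitely generated when $\alpha$ has finite order. We show that this fails for automorphisms of infinite order: in each dimension, every abelian group is a Farrell Nil-group. It also fails for integral group rings: in each dimension $i\ge0$, every countable torsion abelian group is $NK_i(\Z G,\alpha)$ for an automorphism $\alpha$ of a finitely generated group $G$. When some power of $\alpha$ is inner, we show that the groups which occur are exactly those isomorphic to a countably infinite sum of copies of themselves. As an application, we construct groups for which the assembly map for the family of finite subgroups has a finite non-trivial cokernel.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be an automorphism of a ring $R$, and let $R_\alpha[t]$ be the twisted polynomial ring, in which $tr=\alpha(r)t$. The \emph{Farrell Nil-group} $NK_i(R,\alpha)$, $i\in\Z$, is the kernel of the map $K_i(R_\alpha[t])\to K_i(R)$ given by $t\mapsto0$. For $\alpha=id$ it is the Bass Nil-group $NK_i(R)$.

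Farrell \cite{Fa} discovered that $NK_i(R)$, $i\le1$, is never finitely generated unless it is zero, and Prasolov \cite{Pr} extended this to higher dimensions. For $\alpha$ of finite order the same statement is due to Grunewald \cite{Gru1} and Ramos \cite{Ra} when $i\le1$, and to Lafont, Prassidis and Wang \cite[Theorem A]{LPW} for all $i$. These last authors left open the case of infinite order, and asked whether $\Q$ or the Pr\"ufer group $\Z(p^\infty)$ can be a Farrell Nil-group \cite[Section 6.3]{LPW}. Our first result settles both points.

\begin{thmA}
For every abelian group $M$ and every $i\in\Z$, there are a ring $R$ and an automorphism $\alpha$ of $R$ with $NK_i(R,\alpha)\cong M$.
\end{thmA}

In particular, Farrell Nil-groups can be finite and non-trivial. The proof, in Section \ref{graded}, is short. Next we return to finite order, and find the exact restriction that it imposes. We write $\bigoplus_\infty M$ for the direct sum of countably infinitely many copies of $M$. In Section \ref{finite} we prove:

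\begin{thmB}
Let $i\in\Z$. If some positive power of $\alpha$ is an inner automorphism of $R$, then
$$NK_i(R,\alpha)\cong\bigoplus_\infty NK_i(R,\alpha).$$
Conversely, every abelian group $M$ with $M\cong\bigoplus_\infty M$ is isomorphic to $NK_i(R)$ for some ring $R$.
\end{thmB}

\begin{cor}
Suppose that $\alpha$ has finite order modulo inner automorphisms. If $H$ is any subgroup (respectively, direct summand) of $NK_i(R,\alpha)$, then $\bigoplus_\infty H$ is isomorphic to a subgroup (respectively, direct summand) of $NK_i(R,\alpha)$.
\end{cor}

\begin{rem}
For $H$ finite and $\alpha$ of finite order, the corollary is \cite[Theorem B]{LPW}. An isomorphism as in {\bf Theorem B} follows from \cite[Theorem C]{LPW} when, in addition, $R$ is countable and the Nil-group has finite exponent. Chinburg, Pappas and Taylor \cite{CPT}, using a method from Morrow's appendix to their paper, recently proved finiteness of the exponent for $R=\Z G$, with $G$ finite and $\alpha\in\mathrm{Aut}(G)$. The case of finite order modulo inner automorphisms is raised at the end of \cite[Section 2]{LPW}.
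\end{rem}

The rings that matter in topology are integral group rings, and one could hope that Farrell's dichotomy survives for them. The main work of this paper, in Sections \ref{cone} and \ref{groups}, is to show that it does not. Let $\FJ$ be the class of groups satisfying the Farrell--Jones conjecture with coefficients and finite wreath products.

\begin{thmC}
For every countable torsion abelian group $M$ and every $i\geq0$, there are a finitely generated group $G$ and $\alpha\in\mathrm{Aut}(G)$ with
$$NK_i(\Z G,\alpha)\cong M\qquad\text{and}\qquad G\rtimes_\alpha\Z\in\FJ.$$
\end{thmC}

\begin{rem}
The range of $M$ and of $i$ cannot be enlarged for countable groups in $\FJ$. Indeed, if $G\rtimes_\alpha\Z$ is such a group, then $NK_i(\Z G,\alpha)$ is a countable torsion group, and is zero for $i<0$ (see Lemma \ref{basic} and \cite[Appendix]{LPW}). So $\Z(p^\infty)$ occurs for group rings, while $\Q$ does not occur for an automorphism of a group $G$ with $G\rtimes_\alpha\Z\in\FJ$. We do not know whether $G$ can be finitely presented when $M$ is finite and non-trivial.
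\end{rem}

Finally, it is asked in \cite[Section 6.2]{LPW} whether the cokernel of the assembly map from the classifying space $\Efin\Gamma$ for proper actions can be finite and non-trivial. It can:

\begin{thmD}
For every prime power $q$ there is a countable group $\Gamma\in\FJ$ with
$$\mathrm{Coker}\Big(H_0^\Gamma(\Efin\Gamma;\mathbf K_\Z)\to K_0(\Z\Gamma)\Big)\cong\Z/q\oplus\Z/q.$$
\end{thmD}

Section \ref{concluding} contains some open questions.

\section{Graded rings and infinite order automorphisms}\label{graded}

\subsection{Conventions}
We use non-connective $K$-theory. For a graded ring $A=\bigoplus_{d\ge0}A_d$, we put $\tK_i(A)=\ker(K_i(A)\to K_i(A_0))$. Thus $NK_i(R,\alpha)=\tK_i(R_\alpha[t])$.

The twisted Bass--Heller--Swan theorem \cite{Gra,LS} gives a natural splitting
\begin{equation}\label{BHS}
K_i(R_\alpha[t,t^{-1}])=W_i\oplus NK_i(R,\alpha)\oplus NK_i(R,\alpha^{-1}).
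\end{equation}
The two Nil-groups are embedded via the subrings $R_\alpha[t]$ and $R_\alpha[t^{-1}]$, and there is an exact sequence
$$K_i(R)\xrightarrow{1-\alpha_*}K_i(R)\to W_i\to K_{i-1}(R)\xrightarrow{1-\alpha_*}K_{i-1}(R).$$
The Nil-groups vanish when $R$ is regular Noetherian. We also need the suspension ring $\Sigma R$, for which
\begin{equation}\label{susp}
NK_i(R,\alpha)\cong NK_{i+1}(\Sigma R,id\otimes\alpha);
\end{equation}
see \cite[Section 4.2]{LPW}.

\subsection{Two constructions}
The first is a variant of the smash product of a graded ring, cf.\ \cite{CM}.

\begin{lem}\label{cover}
Let $A$ be a graded ring with $A_0=\Z$. There are a ring $R$ and an automorphism $\alpha$ with $NK_i(R,\alpha)\cong\tK_i(A)$ for all $i$.
\end{lem}

\begin{proof}
Let $M_\infty(A)$ consist of the $\Z\times\Z$ matrices over $A$ with finitely many non-zero entries. Let $t$ be the permutation matrix with entry $1$ in all positions $(j+1,j)$, and consider the ring of matrices
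$$B=\Z[t,t^{-1}]\oplus M_\infty(A).$$
Grade $B$ by giving an element of $A_d$ in position $(j,k)$ the degree $d+j-k$. Then $t$ is a unit of degree one. Hence $B=R_\alpha[t,t^{-1}]$, where $R=B_0$ and $\alpha$ is conjugation by $t$. We have
$$R=\Z\oplus I,\qquad R_\alpha[t^{-1}]=\Z[t^{-1}]\oplus I',$$
where the matrices in $I$ have their $(j,k)$ entry in $A_{k-j}$, and those in $I'$ have it in $\bigoplus_{d\le k-j}A_d$.

The ideals $I$, $I'$ and $M_\infty(A)$ have local units, so they satisfy excision \cite{Su}. Both $I$ and $I'$ are directed unions of upper triangular matrix rings with copies of $\Z$ on the diagonal. Thus
$$K_*(I)=K_*(I')=\bigoplus_{j\in\Z}K_*(\Z),$$
and $NK_*(R,\alpha^{-1})=0$. The automorphism $\alpha$ shifts the summands of $K_*(I)$, so $1-\alpha_*$ is injective on this group.

Now apply \eqref{BHS} to the split surjection $(R,\alpha)\to(\Z,id)$ and take kernels. We find that $K_i(M_\infty(A))=K_i(A)$ is the direct sum of $NK_i(R,\alpha)$ and the image of $K_i(I)$. This image is $K_i(A_0)$, and the lemma follows.
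\end{proof}

\begin{lem}\label{loop}
For every abelian group $M$ and every $i\le1$, there is a commutative graded ring $A$ with $A_0=\Z$, $\tK_i(A)\cong M$ and $NK_i(A)\cong\bigoplus_\infty M$.
\end{lem}

\begin{proof}
Let $k$ be $\Z$ or $\Z[x]$, placed in degree zero. We construct $A$ with $\tK_i(A\otimes k)\cong M\otimes k$, naturally in $k$. This suffices, since then $NK_i(A)\cong xM[x]$.

For $i=1$, take $A=\Z\oplus M$, with $M$ a square-zero ideal in degree one. The determinant identifies $\tK_1(A\otimes k)$ with $1+M\otimes k$.

Suppose that $A$ works for some $i\le1$. Choose a graded surjection $S\to A$ from a polynomial ring over $\Z$ on variables of positive degree, and let $A'=S\times_AS$. We have $\tK_*(S\otimes k)=0$. The Mayer--Vietoris sequence of a Milnor square is exact from $K_1$ downwards, so it gives $\tK_i(A\otimes k)\cong\tK_{i-1}(A'\otimes k)$. Thus $A'$ works for $i-1$.
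\end{proof}

\subsection{Proof of Theorem A}
For $i\le1$, combine Lemmas \ref{cover} and \ref{loop}. For $i>1$, apply \eqref{susp} repeatedly to the example with $i=1$. This completes the proof of {\bf Theorem A}.

\section{Finite order automorphisms}\label{finite}

\subsection{A version of Farrell's Lemma}
Suppose that $\alpha^n$ is conjugation by a unit $u$. Each $\alpha^j(u)$ induces the same inner automorphism, so these units commute with each other. Also $\alpha^n(u)=u$. Hence $u\alpha(u)\cdots\alpha^{n-1}(u)$ is fixed by $\alpha$ and induces $\alpha^{n^2}$. After changing $n$ and $u$, we may therefore assume that $\alpha(u)=u$. Then $z=u^{-1}t^n$ is a central unit of $B=R_\alpha[t,t^{-1}]$.

The operators below are the Verschiebung and Frobenius operators of \cite{Fa,Gru2,LPW}. We compute with them over the Laurent ring, which avoids the difficulty with bimodules described in \cite[Remark 1.1]{LPW}.

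\begin{lem}\label{farrell}
Let $i\ge1$. For the positive integers $m\equiv1\pmod n$, there are endomorphisms $V_m,F_m$ of $NK_i(R,\alpha)$ such that:
\begin{enumerate}
\item $V_lV_m=V_{lm}$ and $F_lF_m=F_{lm}$;
\item $F_mV_m=m$, and $F_lV_m=V_mF_l$ when $l$ and $m$ are coprime;
\item for each $x$, we have $F_mx=0$ for all large $m$.
\end{enumerate}
\end{lem}

\begin{proof}
For $m=1+kn$, let $v_m:B\to B$ be the identity on $R$ and send $t$ to $tz^k$. Then $v_m(z)=z^m$ and $v_lv_m=v_{lm}$. The image of $v_m$ is $\bigoplus_jRt^{mj}$. As $m$ is prime to $n$, the ring $B$ is free over this image on the central elements $1,z,\dots,z^{m-1}$. Let $V_m$ and $F_m$ be the maps on $K_i(B)$ given by induction and restriction along $v_m$. Statement (1) is clear, and the central basis gives $F_mV_m=m$.

The composites $V_mF_l$ and $F_lV_m$ are given by the $B$-bimodules $B_{v_l}\otimes_B{}_{v_m}B$ and ${}_{v_m}B_{v_l}$. The formula $x\otimes y\mapsto v_m(x)v_l(y)$ defines a bimodule map from the first to the second. It sends the basis $z^j\otimes1$, $0\le j<l$, to the elements $z^{mj}$. These form a basis when $l$ and $m$ are coprime. This proves (2) on $K_i(B)$.

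Both operators are compatible with the corresponding operators for $R_\alpha[t]$, which is free over its image under $v_m$ on $1,t,\dots,t^{m-1}$. Clearly $V_m$ preserves $NK_i(R,\alpha)$. So does $F_m$. Indeed, $F_m$ followed by the augmentation is induced by $P\mapsto P/Pt^m$. This functor is filtered with quotients $Pt^j/Pt^{j+1}$, which are exact functors of $P/Pt$. By additivity, it induces zero on $NK_i(R,\alpha)$.

For (3), let $NIL$ be the exact category of $R_\alpha[t^{-1}]$-modules which are finitely generated projective over $R$ and on which $t^{-1}$ is nilpotent. The boundary map $\partial:K_i(B)\to K_{i-1}(NIL)$ of the localization sequence takes $NK_i(R,\alpha)$ isomorphically onto the kernel of the forgetful map $K_{i-1}(NIL)\to K_{i-1}(R)$; see \cite[Section 2]{Gra}. By naturality, $\partial$ commutes with restriction along $v_m$. Now $\partial x$ comes from the subcategory on which $t^{-r}=0$, for some $r$. On this subcategory, restriction along $v_m$ factors through the forgetful functor as soon as $m\ge r$. Hence $F_mx=0$ for $m\ge r$.
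\end{proof}

\subsection{A lemma on splittings}
The next proof uses an integral form of Jacobson's matrix units for a one-sided inverse \cite{Ja}. Three integers are used in order to remove the denominators.

\begin{lem}\label{split}
Let $a,b,c$ be pairwise coprime positive integers. Let $M$ be an abelian group with endomorphisms $V_m,F_m$, for $m\in\{a,b,c\}$. Suppose that $F_mV_m=m$, that each $F_m$ is locally nilpotent, and that operators with different indices commute. Then $M\cong\bigoplus_\infty M$.
\end{lem}

\begin{proof}
For $k,l\ge0$, put $e^m_{kl}=V_m^k(m-V_mF_m)F_m^l$. From $F_m(m-V_mF_m)=0=(m-V_mF_m)V_m$ we get
$$e^m_{kl}\,e^m_{l'r}=\delta_{ll'}\,m^{l+1}e^m_{kr},$$
and a telescoping sum gives
\begin{equation}\label{tele}
\sum_{k<N}m^{N-1-k}e^m_{kk}=m^N-V_m^NF_m^N.
\end{equation}
Let $J=\N\times\{a,b,c\}$, and choose an injection $\phi:J\times\N\to\N$. For $\mu\in J$ define
$$\sigma^m_\mu=\sum_ke^m_{\phi(\mu,k),k},\qquad\rho^m_\mu=\sum_ke^m_{k,\phi(\mu,k)},\qquad d^m_\mu=\sum_km^{\phi(\mu,k)+1}e^m_{kk}.$$
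These sums are finite on each element of $M$, and $\rho^m_\mu\sigma^m_{\mu'}=\delta_{\mu\mu'}d^m_\mu$. Moreover, each element of $M$ is killed by $\rho^m_\mu$ for all but finitely many $\mu$.

For $\mu=(j,\nu)$, let $\sigma_\mu$, $\rho_\mu$, $d_\mu$ be the products of the corresponding operators over the two indices $m\ne\nu$. Any two of the pairs $\{a,b\}$, $\{a,c\}$, $\{b,c\}$ intersect. Hence
$$\rho_\mu\sigma_{\mu'}=\delta_{\mu\mu'}d_\mu.$$

We claim that for each $j$ there are endomorphisms $x_{j,\nu}$ with $\sum_\nu x_{j,\nu}d_{j,\nu}=1$. The subgroups $M_N=\bigcap_m\ker F_m^N$ exhaust $M$, and are preserved by the commuting operators $e^m_{kk}$. Let $\Theta$ be the commutative ring of endomorphisms which agree on each $M_N$ with a polynomial in the $e^m_{kk}$. It contains the $d^m_\mu$. Note that $d^m_\mu e^m_{kk}$ is a power of $m$ times $e^m_{kk}$. So by \eqref{tele}, the element $d^m_\mu$ divides a power of $m$ in the image of $\Theta$ in $\mathrm{End}(M_N)$. The three elements $d_{j,\nu}$ therefore generate an ideal of this image which contains powers of $bc$, $ac$ and $ab$, that is, the unit ideal. Choose $y_\nu^{(N)}\in\Theta$ so that $\epsilon_N=1-\sum_\nu y^{(N)}_\nu d_{j,\nu}$ vanishes on $M_N$. The series
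$$x_{j,\nu}=y_\nu^{(1)}+\epsilon_1y_\nu^{(2)}+\epsilon_1\epsilon_2y_\nu^{(3)}+\cdots$$
is finite on each $M_N$, and $\sum_\nu x_{j,\nu}d_{j,\nu}=(1-\epsilon_1)+\epsilon_1(1-\epsilon_2)+\cdots=1$. This proves the claim.

Put $\iota_j=\sum_\nu\sigma_{j,\nu}$ and $r_j=\sum_\nu x_{j,\nu}\rho_{j,\nu}$. Then $r_j\iota_{j'}=\delta_{jj'}$, and each element of $M$ is killed by almost all $r_j$. Hence $M\cong M'\oplus\bigoplus_\infty M$ for some $M'$. The right side is unchanged by adding $\bigoplus_\infty M$, so $M\cong M\oplus\bigoplus_\infty M\cong\bigoplus_\infty M$.
\end{proof}

\subsection{Proof of Theorem B}
For $i\ge1$, choose pairwise coprime integers $a,b,c>1$ congruent to $1$ modulo $n$, and apply Lemmas \ref{farrell} and \ref{split}. The case $i\le0$ follows from \eqref{susp}, since $id\otimes\alpha$ again has an inner power. The converse follows from Lemma \ref{loop} for $i\le1$, and then from \eqref{susp} for $i>1$. This completes the proof of {\bf Theorem B}.

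\section{A cone which kills Nil-groups}\label{cone}

Kan and Thurston \cite{KaT} realized homology groups by embedding every group in an acyclic one; see also \cite{BDH}. We follow their plan, with Nil-groups in place of homology. This section provides the analogue of the acyclic embedding.

\subsection{The Farrell--Jones conjecture}
Let $\cH^\Gamma_*(-)=H_*^\Gamma(-;\mathbf K_\Z)$ be the equivariant homology theory of \cite{DL}. For a $\Gamma$-map $X\to Y$, we write $\cH^\Gamma_*(X\to Y)$ for the relative groups of the mapping cylinder. If $\Gamma$ is a directed union of subgroups $\Gamma_n$, then $\cH^\Gamma_*(X)=\varinjlim\cH^{\Gamma_n}_*(X)$ \cite{BEL}. The classifying space for a family $\cF$ of subgroups is denoted by $E\cF$, and that for the virtually cyclic subgroups by $\Evc$. We use the following properties of $\FJ$.

\begin{itemize}
\item[(F1)] It contains the CAT(0) groups and the virtually solvable groups. It is closed under subgroups, finite direct products, free products, finite index overgroups and directed unions. See \cite[Theorem 1.1]{BKW}.
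\item[(F2)] If a homomorphism $\Delta\to Q$ has free kernel and $Q\in\FJ$, then $\Delta\in\FJ$ \cite[Theorems A and 1.1(4)]{BKW}. This applies when $\Delta$ is the fundamental group of a graph of groups and the homomorphism is injective on the vertex groups.
\item[(F3)] A countable group acting acylindrically on a tree, with vertex stabilizers in $\FJ$, is in $\FJ$ \cite[Corollary 4.4]{Kn}.
\item[(F4)] If $\Gamma\in\FJ$, then $\cH^\Gamma_*(X\times\Evc)\cong\cH^\Gamma_*(X)$ for every $\Gamma$-CW-complex $X$. This is the conjecture for the cell stabilizers of $X$.
\end{itemize}

Here is a formal consequence of (F4). Let $k_*$ be a $\Gamma$-homology theory for which $k_*(X\times\Evc)\cong k_*(X)$ for all $X$, and which vanishes on $\Gamma/H$ for all $H$ in a family $\cF$. Then:
\begin{equation}\label{compare}
\text{\parbox{0.8\textwidth}{if $X^V$ is contractible for all virtually cyclic $V\notin\cF$, then $k_*(X)\cong k_*(pt)$.}}
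\end{equation}
Indeed, $k_*$ vanishes on $E\cF$ and on $X\times E\cF$, so $k_*(X)\cong k_*(X*E\cF)$. In this join, all virtually cyclic subgroups have contractible fixed sets.

\subsection{Weighted groups}
A \emph{weighted group} is a group $\Gamma$ with a homomorphism $w:\Gamma\to\Z$, its \emph{weight}. Subgroups carry the restricted weight, and homomorphisms of weighted groups preserve weights. Let $\Gamma$ act on $\R$ by translations through $w$, and put
$$h_*^\Gamma(X)=\cH_*^\Gamma(X\times\R\to X),\qquad h_*(\Gamma)=h^\Gamma_*(pt).$$
Then $h^\Gamma_*(\Gamma/H)=h_*(H)$. If $w=0$, then $h_*(\Gamma)=0$. Otherwise $\Gamma=G\rtimes_\alpha\Z$ with $G=\ker w$, and \eqref{BHS} gives (see \cite[Lemma 3.1]{DQR})
\begin{equation}\label{two}
h_i(\Gamma)\cong NK_i(\Z G,\alpha)\oplus NK_i(\Z G,\alpha^{-1})\subset K_i(\Z\Gamma).
\end{equation}
The two summands are $\tK_i$ of the monoid rings of $\{w\ge0\}$ and of $\{w\le0\}$. So \eqref{two} is natural in $\Gamma$. The summands are isomorphic, since $g\mapsto g^{-1}$ identifies one ring with the opposite of the other.

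\begin{lem}\label{basic}
Let $\Gamma\in\FJ$ be weighted.
\begin{enumerate}
\item The group $h_i(\Gamma)$ is torsion. It is zero if $i<0$ or if $\Gamma$ is torsion-free, and it is $p$-primary if all finite subgroups of $\Gamma$ are $p$-groups.
\item If $\Gamma$ is the fundamental group of a graph of groups with torsion-free edge groups, then $h_*(\Gamma)\cong\bigoplus_vh_*(\Gamma_v)$, summed over the vertex groups.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A virtually cyclic group $V$ of non-zero weight has the form $F\rtimes\Z$ with $F$ finite. The groups $h_i(V)$ vanish for $i<0$ \cite{FJ}, and each of their elements is killed by a power of $|F|$ \cite{KuT,CPT}. Now use $h_*(\Gamma)=h^\Gamma_*(\Evc)$ and the skeletal filtration.

(2) Let $\cF$ consist of the subgroups which are torsion-free or have weight zero. A virtually cyclic $V\notin\cF$ has a non-trivial finite normal subgroup. This subgroup fixes exactly one point of the Bass--Serre tree $T$, and hence so does $V$. By \eqref{compare}, $h_*(\Gamma)=h^\Gamma_*(T)$. The edges contribute nothing, by (1).
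\end{proof}

\begin{lem}\label{zero}
Let $\Gamma\le\Delta$ be weighted groups, with families $\cF$ and $\cF'$. Suppose that each $H\in\cF$ is assigned a subgroup $H^+\in\cF'$ with $H\le H^+$ and $h_*(H^+)=0$. Suppose that the assignment preserves inclusions and commutes with conjugation by $\Gamma$. Then $h^\Gamma_*(E\cF)\to h^\Delta_*(E\cF')$ is zero.
\end{lem}

\begin{proof}
The rule $\Gamma/H\mapsto\Delta/H^+$ extends to a functor from $\Gamma$-sets with stabilizers in $\cF$ to $\Delta$-sets. Apply it to a simplicial $\Gamma$-set which models $E\cF$. The result is a $\Delta$-CW-complex $Y$ with $h_*^\Delta(Y)=0$ and with stabilizers in $\cF'$. Up to homotopy, the map $\Delta\times_\Gamma E\cF\to E\cF'$ factors through $Y$.
\end{proof}

\subsection{The cone}
Let $\Lambda=\bigoplus_{j\ge1}\Z$. The group $\Z\times\Lambda$ acts by translations on the profinite group $\Omega=\prod_{j\ge0}\widehat\Z$. Write $\Gamma^\Omega$ for the group of \emph{locally constant} maps $\Omega\to\Gamma$. The \emph{cone} on a weighted group $\Gamma$ is
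$$C\Gamma=\{(f;m,\lambda)\in\Gamma^\Omega\rtimes(\Z\times\Lambda)\ :\ w(f(x))=m\text{ for all }x\in\Omega\},$$
weighted by $m$. This construction is functorial and preserves injections. We embed $\Gamma$ in $C\Gamma$ by $g\mapsto(g;w(g),0)$, viewing $g$ as a constant map.

Fix a prime $p$. Call a weighted group \emph{admissible} if it is in $\FJ$ and all its finite subgroups are elementary abelian $p$-groups. If $\Gamma$ is admissible, then so is $C\Gamma$. Indeed, a finitely generated subgroup of $C\Gamma$ lies in $\Gamma^X\rtimes\Z^d$ for some finite quotient $X$ of $\Z^d$. This group is virtually $\Gamma^X\times\Z^d$, and its finite subgroups lie in $\Gamma^X$.

\begin{prop}\label{acyclic}
If $V$ is admissible and virtually cyclic, then $h_*(CV)=0$.
\end{prop}

The proof combines a conductor square with trace methods, as is done for finite groups in \cite{CPT}.

\begin{proof}
We may assume that $V=F\rtimes\langle\tau\rangle$, where $F$ is a finite $\Fp$-vector space and $w(\tau)>0$. Then $CV=P\rtimes\Pi$, where $P=F^\Omega$ and $\Pi=\langle\tau\rangle\times\Lambda$. The abelian group $\Pi$ acts on $P$ with finite orbits.

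Let $\Pi_+=\{\tau^k:k\ge0\}\times\Lambda$. For a ring $S$ with an action of $\Pi$, let $S[\Pi_+]$ be the skew monoid ring, graded by $k$. We must show that $\tK_*(\Z P[\Pi_+])=0$. These groups are $p$-primary by Lemma \ref{basic}, so it is enough to show that the spectrum $\tK(\Z P[\Pi_+])/p$ is zero. Throughout, $\delta$ denotes an element of $\Pi_+$ of positive degree.

\medskip
\noindent\underline{Step 1.} \emph{For each $u\in\Fp^\times$, the map $\delta-u:P\to P$ is surjective.}

Let $\theta=u^{-1}\delta$ and $f\in P$. Choose $N\ge1$ with $\theta^Nf=f$. The element $\delta^N$ translates the coordinate $x_0$ of $\Omega$ by a positive integer $c$. The function $\varphi(x)=\pm\lfloor x_0/c\rfloor\in\Fp$ makes sense on $\Omega$, since it depends only on $x_0$ modulo $pc$. For a suitable sign, $\delta^N\varphi-\varphi=1$. Then $(\theta^N-1)(\varphi f)=f$. So $f$ is in the image of $\theta-1$.

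\medskip
\noindent\underline{Step 2.} \emph{Let $P^\delta$ be the fixed subgroup of $\delta$. Then $H_s(\Pi;H_j(P^\delta;\Fp))=0$ for all $s\ge0$ and $j\ge1$.}

Choose $d$ with $\delta\in\Pi_d=\langle\tau\rangle\times\Z^d$. Let $Q\le P^\delta$ consist of the maps which depend only on $x_0,\dots,x_d$, and put $U=H_j(Q;\Fp)$. As $d$ can be arbitrarily large, it suffices to show that $H_s(\Pi_d;U)$ maps to zero.

Let $r=s+1$ and $X=(\Z/(p\cdot j!))^r$. Using the next $r$ coordinates of $\Omega$, we obtain a subgroup $Q^X\le P^\delta$. It is preserved by $\Pi_{d+r}=\Pi_d\times\Z^r$ and contains $Q$ as the diagonal. By the K\"unneth formula,
$$H_*(Q^X;\Fp)=\bigoplus_{S\subset X}\widetilde H_*(Q;\Fp)^{\otimes S}.$$
Only subsets with $1\le|S|\le j$ contribute to $U'=H_j(Q^X;\Fp)$. The stabilizer in $X$ of such a subset has order dividing $|S|$, so it lies in $pX$. Thus there is a $\Z^r$-equivariant map from the set of these subsets to $Y=(\Z/p)^r$. Grouping the summands accordingly, we write $U'=\bigoplus_{y\in Y}U'_y$. Here $\Pi_d$ preserves each $U'_y$, and $\Z^r$ permutes them by translation.

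Let $\iota_y$ be the components of the diagonal map $U\to U'$. This map factors, $\Pi_{d+r}$-equivariantly, as
$$U\longrightarrow U\otimes\Fp[Y]\longrightarrow U',\qquad v\mapsto v\otimes\sum_yy,\qquad v\otimes y\mapsto\iota_y(v).$$
The map $H_*(\Z^r;\Fp)\to H_*(\Z^r;\Fp[Y])$ induced by $1\mapsto\sum y$ is a tensor product of $r$ maps, each of which is zero on $H_0$. So it vanishes in degrees less than $r$. By the K\"unneth formula again, $H_s(\Pi_{d+r};U)\to H_s(\Pi_{d+r};U')$ is zero, as required.

\medskip
\noindent\underline{Step 3.} For a $\Pi$-submodule $P'\le P$, let $\cO(P')$ be the integral closure of $\Z P'$ in $\Q P'$, and let $J(P')$ be the radical of $p\cO(P')$. Consider the square of rings
$$\square(P')\ =\quad\begin{CD}\Z P'@>>>\cO(P')\\@VVV@VVV\\\Fp@>>>\cO(P')/J(P').\end{CD}$$
As for $K$, a tilde on $THH$ or $TC$ means that the contribution of the degree zero subring is removed. We claim: \emph{the map $\square(P)\to\square(0)$ induces a mod $p$ equivalence on $\widetilde{THH}(-[\Pi_+])$ at each corner.}

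The components of positive degree of the cyclic bar construction of $\Pi_+$ are indexed by the elements $\delta$, and each is a model for $B\Pi$. This gives the usual decomposition
$$\widetilde{THH}(S[\Pi_+])\simeq\bigoplus_\delta THH(S;S_\delta)_{h\Pi},$$
where $S_\delta$ is the bimodule $S$ twisted by $\delta$.

For $S=\Z P$, the spectrum $THH(S;S_\delta)$ is $THH(\Z)\wedge L_+$. Here $L$ is the homotopy orbit space of $P$ acting on itself by $x\cdot y=y+x-\delta x$. This action is transitive by Step 1, so $L\simeq BP^\delta$. By Step 2, $(BP^\delta)_{h\Pi}\to B\Pi$ is a mod $p$ homology equivalence. This proves the claim for $\Z P$.

Now let $S=\cO(P)$ or $\cO(P)/J(P)$. The idempotents of $\cO(P)$ correspond to the clopen subsets of the profinite space $\mathrm{Hom}(P,\Fp)/\Fp^\times$. The kernel $\mathfrak a$ of the augmentation of $S$ (to $\Z$ or $\Fp$) is generated by those idempotents which avoid the point $0$. By Step 1, $\delta$ fixes no point other than $0$. Hence $\mathfrak a$ is generated by idempotents $e$ with $e\,\delta(e)=0$. The elements $e$ and $\delta(e)$ act in the same way on the $S$-module $THH_*(S;S_\delta)$, so $\mathfrak a$ acts by zero. But $S\to S/\mathfrak a$ is a localization at idempotents, and $THH$ commutes with localization. So
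$$THH_*(S/\mathfrak a)=THH_*(S;S_\delta)\otimes_SS/\mathfrak a=THH_*(S;S_\delta).$$
This proves the claim.

\medskip
\noindent\underline{Step 4.} The fiber of the cyclotomic trace $K\to TC$ takes Milnor squares to cartesian squares, and quotients by nilpotent ideals to equivalences \cite{DGM}, \cite[Section 3]{LT}. Let $P'$ be finite and non-zero. Then $I=|P'|\,\cO(P')$ is a common ideal of $\Z P'$ and $\cO(P')$. The bottom row of $\square(P')$ is obtained from $\Z P'/I\to\cO(P')/I$ by dividing out nilpotent ideals. It follows that $\tK$ and $\widetilde{TC}$ have the same total fiber on $\square(P')[\Pi_+]$.

At the three corners other than $\Z P'$, the ring $S$ is regular Noetherian, and so are the rings $S\rtimes\Z^d$. Hence $\tK(S[\Pi_+])=0$ at these corners. We get, naturally in $P'$,
$$\tK(\Z P'[\Pi_+])\simeq\mathrm{tfib}\ \widetilde{TC}\big(\square(P')[\Pi_+]\big).$$
Both $K$ and $TC/p$ commute with filtered colimits of rings, the latter by \cite[Section 2]{CMM}. So this equivalence holds mod $p$ for $P'=P$. By Step 3, the right side is then equivalent mod $p$ to the total fiber for $\square(0)$. That is zero, since the horizontal maps in $\square(0)$ are identities.
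\end{proof}

\begin{cor}\label{null}
If $\Gamma$ is admissible, then $h_*(\Gamma)\to h_*(C\Gamma)$ is zero.
\end{cor}

\begin{proof}
Apply Lemma \ref{zero} with $\cF$ the virtually cyclic subgroups of $\Gamma$, with $\cF'$ all subgroups of $C\Gamma$, and with $V^+=CV$.
\end{proof}

\section{Nils associated to integral group rings}\label{groups}

\subsection{Isolating one element}
A \emph{marked group} is an admissible group $\Gamma$ with a chosen element $\gamma$ of weight one. A subgroup $H$ \emph{meets $\gamma$} if it contains a conjugate of $\gamma^k$ for some $k\ge1$. It is \emph{negligible} if $w(H)\ne\Z$ or if it does not meet $\gamma$. The negligible subgroups form a family $\cN=\cN(\Gamma)$. We set
$$s_*(\Gamma)=\cH^\Gamma_*(E\cN\to pt).$$
The stabilizers of $\R$ are negligible, so $E\cN\times\R\simeq\R$. The maps $\R\to E\cN\to pt$ thus give an exact sequence
\begin{equation}\label{les}
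\cdots\to h_j^\Gamma(E\cN)\to h_j(\Gamma)\to s_j(\Gamma)\to h_{j-1}^\Gamma(E\cN)\to\cdots
\end{equation}
The groups $s_*$ are easy to compute, and we will use cones to realize them as groups $h_*$.

Let $\Gamma\le\Delta$ be marked by the same $\gamma$. We call $\Gamma$ \emph{tight} in $\Delta$ if every subgroup of $\Gamma$ which meets $\gamma$ in $\Delta$ does so in $\Gamma$. In this case $E\cN(\Delta)$ is also a model for $E\cN(\Gamma)$, and we get a map $s_*(\Gamma)\to s_*(\Delta)$. Tightness is transitive, and retracts are tight.

\begin{lem}\label{tight}
Let $\Gamma$ and $\Delta$ be marked groups.
\begin{enumerate}
\item If $H\le\Gamma$ and $CH$ meets $\gamma$ in $C\Gamma$, then $H$ meets $\gamma$ in $\Gamma$. So if $\Gamma\le\Delta$ and $\pi:\Delta\to C\Gamma$ extends the inclusion of $\Gamma$, then $\Gamma$ is tight in $\Delta$, and $\pi^{-1}(CH)$ is negligible whenever $H$ is.
\item Suppose that $\Delta$ is the fundamental group of a graph of groups, with $\gamma$ in a vertex group. There is an exact sequence
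$$\cdots\to\bigoplus_es_j^\Delta(\Delta_e)\to\bigoplus_vs_j^\Delta(\Delta_v)\to s_j(\Delta)\to\bigoplus_es^\Delta_{j-1}(\Delta_e)\to\cdots$$
Here $s^\Delta_*(H)=\cH^H_*(E\cN(\Delta)\to pt)$. This is zero if $H$ is negligible, and is $s_*(H)$ if $H$ contains $\gamma$ and is tight.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $g\gamma^kg^{-1}\in CH$, where $g=(f;m,\lambda)$. Replace $k$ by a multiple, so that $f$ is invariant under translation by $(k,0)$. Then $g\gamma^kg^{-1}=(f\gamma^kf^{-1};k,0)$, so $f(x)\gamma^kf(x)^{-1}\in H$ for any $x$. The second sentence follows, since $w(CH)=w(H)$.

(2) A non-negligible virtually cyclic subgroup contains a conjugate of some $\gamma^k$ with finite index. So it has a finite orbit on the Bass--Serre tree $T$, and hence a non-empty, contractible fixed set. Apply \eqref{compare} to $T$, the family $\cN$ and the theory $X\mapsto\cH^\Delta_*(X\times E\cN\to X)$. The sequence is the one given by the skeleta of $T$.
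\end{proof}

\begin{lem}\label{chain}
Let $\Gamma_0\le\Gamma_1\le\cdots$ be groups marked by the same $\gamma$, with union $\Gamma_\infty$. Suppose that there are homomorphisms $\pi_n:\Gamma_{n+1}\to C\Gamma_n$ which extend the inclusion of $\Gamma_n$. Suppose also that for each negligible $H\le\Gamma_n$, the inclusion $CH\to C\Gamma_n$ lifts to a homomorphism $CH\to\Gamma_{n+1}$ which is the identity on $H$. Then
$$h_*(\Gamma_\infty)\cong s_*(\Gamma_\infty)\cong\varinjlim s_*(\Gamma_n).$$
\end{lem}

\begin{proof}
All the inclusions are tight by Lemma \ref{tight}(1), which gives the second isomorphism. For $H\in\cN(\Gamma_n)$, put
$$H_n=H,\qquad H_{k+1}=\pi_k^{-1}(CH_k)\quad(k\ge n),\qquad H^+=\bigcup_kH_k.$$
Each $H_k$ is negligible and has the same image under $w$ as $H$. Hence $H^+$ is negligible. The inclusion $H_k\to H_{k+1}$ factors through $CH_k$, so $h_*(H^+)=0$ by Corollary \ref{null}. By Lemma \ref{zero}, the map $h^{\Gamma_n}_*(E\cN)\to h^{\Gamma_\infty}_*(E\cN)$ is zero for every $n$. The target is the colimit of the sources, so it vanishes. Now use \eqref{les}.
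\end{proof}

\begin{prop}\label{realize}
Let $\Gamma$ be a marked group. There are marked groups $\Gamma'$ and $\Gamma''$ with $h_j(\Gamma')\cong s_j(\Gamma)$ and $s_{j+1}(\Gamma'')\cong s_j(\Gamma)$ for all $j$.
\end{prop}

\begin{proof}
Put $\Gamma_0=\Gamma$. Form $\Gamma_{n+1}$ by amalgamating $\Gamma_n$ with a copy of $CH$ along $H$, for every negligible $H\le\Gamma_n$. The evident map $\pi_n:\Gamma_{n+1}\to C\Gamma_n$ is injective on the vertex groups, and finite subgroups of $\Gamma_{n+1}$ are conjugate into vertex groups. So $\Gamma_{n+1}$ is admissible, by (F2). By Lemma \ref{tight}(1), $\Gamma_n$ is tight, and all the other vertex and edge groups are negligible. Thus $s_*(\Gamma_n)\cong s_*(\Gamma_{n+1})$ by Lemma \ref{tight}(2). By Lemma \ref{chain}, we can take $\Gamma'=\bigcup_n\Gamma_n$.

Next let $A=\bigcup_nC^n\Gamma$. Corollary \ref{null} gives $h_*(A)=0$, and so $s_*(A)=0$ by Lemma \ref{chain}. Let $\Gamma''=A*_\Gamma A$. It retracts onto each copy of $A$, so it is admissible by (F2), and $\Gamma$ and both copies of $A$ are tight in it. Lemma \ref{tight}(2) gives $s_{j+1}(\Gamma'')\cong s_j(\Gamma)$.
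\end{proof}

\subsection{A computation in dimension zero}
For a finite $\Fp$-vector space $F$, put
$$Q(F)=NK_0(\Z F)\Big/\sum_{m\ge2}V_mNK_0(\Z F),$$
where $V_m$ is induced by $t\mapsto t^m$. Consider the marked group $F\times\langle\gamma\rangle$, with $F$ of weight zero. Its negligible subgroups are those contained in $F\times\langle\gamma^m\rangle$ for some $m\ge2$. By Lemma \ref{basic}(1), $h_j(E\cN)$ vanishes for $j<0$, and for $j=0$ it is generated by the contributions of these subgroups. So \eqref{two} and \eqref{les} give
\begin{equation}\label{s0}
s_0(F\times\langle\gamma\rangle)\cong Q(F)\oplus Q(F),\qquad s_{-1}(F\times\langle\gamma\rangle)=0,
\end{equation}
naturally for injections of $F$.

If $F$ has dimension $k+1$, identify it with the field of order $p^{k+1}$, and let $\sigma\in\mathrm{Aut}(F)$ be multiplication by a primitive element. Then $\sigma$ permutes the non-zero vectors transitively, and also the non-zero linear forms. The next lemma starts from the classical description of $NK_0$ by the conductor square, cf.\ \cite{We}.

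\begin{lem}\label{trace}
There are homomorphisms $\kappa:Q(F)\to\Q/\Z$ which are compatible with all injections of $F$. If $\dim F=k+1$, then $\kappa$ identifies the coinvariants $Q(F)_\sigma$ with $p^{-k}\Z/\Z$.
\end{lem}

\begin{proof}
Write $F$ multiplicatively. Let $\cO$ be the maximal order of $\Q F$, let $J$ be the radical of $p\cO$, and let $\mathfrak r=J\cap\Z F$. The group $\mathfrak r$ is spanned by $p$ and the elements $1-g$, $g\in F$. Let $I=p^N\cO\subset\Z F$, with $N$ large. For a finite commutative ring $S$ with nilradical $\mathfrak n$, we have $NK_0(S)=0$ and $NK_1(S)=1+t\mathfrak n[t]$. As $\cO$ is regular, the Mayer--Vietoris sequence gives
$$NK_0(\Z F)\cong\big(1+t(J/I)[t]\big)\big/\big(1+t(\mathfrak r/I)[t]\big).$$
Since $J/I$ is nilpotent, the subgroup $1+t^2(J/I)[t]$ is generated by the units $1+at^m$ with $m\ge2$. Taking the coefficient of $t$, we obtain a natural isomorphism $Q(F)\cong J/\mathfrak r$. Define $\kappa$ by taking the coefficient of the identity element in $J\subset\Q F$. It is compatible with injections.

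For $H\le F$, let $e_H=|H|^{-1}\sum_{h\in H}h$. The ring $\cO$ is the product of $\Z e_F$ and one copy of $\Z[\zeta_p]$ for each hyperplane of $F$. So $J$ has a $\Z$-basis consisting of $x=pe_F$ and the elements $y_\chi=(1-g)e_{\ker\chi}$. Here $\chi$ runs over the non-zero linear forms, and $\chi(g)=1$. Thus $J_\sigma$ is free abelian on the classes of $x$ and of one $y_\chi$.

The coefficient of the identity and the augmentation together send $x$ to $(p^{-k},p)$ and $y_\chi$ to $(p^{-k},0)$. So they identify $J_\sigma$ with $p^{-k}\Z\oplus p\Z$. The image of $\mathfrak r$ is $\Z\oplus p\Z$, and the lemma follows.
\end{proof}

\begin{prop}\label{base}
For every countable abelian $p$-group $M$, there is a marked group $\Gamma$ with $s_0(\Gamma)\cong M\oplus M$.
\end{prop}

\begin{proof}
Every countable abelian $p$-group is \emph{simply presented}: it has a countable presentation in which each relation has the form $px=0$ or $px=y$, for generators $x,y$ (see \cite{CH} and \cite[\S83]{Fu}). Let $p^{k(x)}$ be the order of the generator $x$ in $M$.

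We build a graph of groups. For each $x$, take a vertex group $F_x$ of dimension $k(x)+1$. Attach a loop with group $F_x$, embedded by the identity and by $\sigma$. For each relation $px=y$, attach an edge with group $F_y$, embedded by the identity in $F_y$ and by any injection in $F_x$. Finally, connect the components by edges with trivial group. The fundamental group $G_0$ is locally virtually free. Hence $\Gamma=G_0\times\langle\gamma\rangle$, with $G_0$ of weight zero, is a marked group.

The group $\Gamma$ splits over the same graph, with each group multiplied by $\langle\gamma\rangle$. These subgroups are tight, because $\gamma$ is central. By Lemma \ref{tight}(2) and \eqref{s0}, $s_0(\Gamma)$ is the sum of two copies of the cokernel of $\bigoplus_eQ(F_e)\to\bigoplus_xQ(F_x)$. By Lemma \ref{trace}, the loop at $x$ reduces $Q(F_x)$ to $p^{-k(x)}\Z/\Z$. Call its generator $x=p^{-k(x)}$. By the compatibility of $\kappa$, the edge for $px=y$ imposes exactly that relation. The relations $px=0$ already hold. So the cokernel is $M$.
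\end{proof}

\subsection{Finite generation}
We use a variant of the Higman--Neumann--Neumann embedding.

\begin{lem}\label{fg}
Let $\Gamma\in\FJ$ be a countable weighted group with an element $\gamma$ of weight one. There is a weighted group $\Delta\in\FJ$ containing $\Gamma$, such that $h_*(\Delta)\cong h_*(\Gamma)$ and the kernel of $w:\Delta\to\Z$ is finitely generated.
\end{lem}

\begin{proof}
List the elements of weight zero of $\Gamma$ as $g_1,g_2,\dots$. Let $\langle a,b\rangle$ and $\langle c,d\rangle$ be free groups of weight zero. Choose free bases $u_1,u_2,\dots$ of a malnormal subgroup of $\langle a,b\rangle$, and $v_1,v_2,\dots$ of a subgroup of $\langle c,d\rangle$. (One can take $u_n=a^nba^{-3^n}$: the product of the Stallings graph with itself is a forest away from the diagonal.) The elements $g_nv_n$ freely generate a subgroup $U$ of $\Gamma*\langle c,d\rangle$. Put
$$\Delta_1=\big(\Gamma*\langle c,d\rangle\big)*_{g_nv_n=u_n}\langle a,b\rangle.$$
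By malnormality, paths of length three in the Bass--Serre tree have trivial stabilizers. So $\Delta_1\in\FJ$ by (F3).

The group $\Delta_1$ is generated by $L_1=\langle\gamma,a,b\rangle$ and $L_2=\langle\gamma,c,d\rangle$. The group $L_2$ is free. So is $\langle\gamma,U\rangle$, as one sees by mapping it to $\Z*\langle c,d\rangle$. Hence $L_1\le\langle\gamma,U\rangle*_U\langle a,b\rangle$ is torsion-free. Let $z_1,z_2$ be new letters of weight one, and put
$$\Delta=(L_1\times\langle z_1\rangle)*_{L_1}\Delta_1*_{L_2}(L_2\times\langle z_2\rangle).$$
This group maps to $\Delta_1\times\Z$, injectively on the vertex groups, so $\Delta\in\FJ$ by (F2). All the edge groups used, and all the new vertex groups, are torsion-free. Hence $h_*(\Delta)\cong h_*(\Gamma)$ by Lemma \ref{basic}.

Let $k_j=z_j\gamma^{-1}$. It commutes with $\gamma$, and conjugation by $\gamma$ agrees on $L_j$ with conjugation by $k_j^{-1}$. So $\gamma$ normalizes the weight zero subgroup $\langle a,b,c,d,k_1,k_2\rangle$. This subgroup generates $\Delta$ together with $\gamma$, and is therefore the kernel of $w$.
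\end{proof}

\subsection{Proof of Theorem C}
Write $M=\bigoplus_pM_p$, and fix $p$. Start with the marked group given by Proposition \ref{base} for $M_p$. Apply the second construction of Proposition \ref{realize} $i$ times, and then the first. We get a marked group $\Gamma_p$ with $h_i(\Gamma_p)\cong M_p\oplus M_p$.

We may assume that $\Gamma_p$ is countable. Indeed, $h_i$ commutes with directed unions, and is countable on countable groups \cite[Appendix]{LPW}. Choose a countable subgroup containing $\gamma$ whose $h_i$ surjects onto $h_i(\Gamma_p)$. Enlarge it to a countable subgroup in which the kernel of this surjection dies, and repeat. The union of these subgroups has the same $h_i$ as $\Gamma_p$.

The free product of all the $\Gamma_p$ has $h_i\cong M\oplus M$, by Lemma \ref{basic}(2). Lemma \ref{fg} now gives $\Delta=G\rtimes_\alpha\Z\in\FJ$, with $G$ finitely generated and $h_i(\Delta)\cong M\oplus M$. By \eqref{two} and the remarks after it, the group $N=NK_i(\Z G,\alpha)$ satisfies $N\oplus N\cong M\oplus M$.

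By Ulm's theorem \cite[\S77]{Fu}, a countable torsion group is determined by its Ulm invariants and by the ranks of its divisible $p$-parts. These cardinals are additive under direct sums, so they agree for $N$ and $M$. Hence $N\cong M$. This completes the proof of {\bf Theorem C}.

\subsection{Proof of Theorem D}
Write $c(\Gamma)$ for the cokernel in the theorem. The assembly map is split injective \cite{Ba}, so $c(\Gamma)=\cH_0^\Gamma(\Efin\to pt)$.

Let $\Gamma$ be marked. We compare $c(\Gamma)$ with $s_0(\Gamma)$, using the maps $\Efin\to E\cN\to pt$. By \cite{DQR}, the virtually cyclic subgroups in (F4) may be replaced by the finite subgroups together with those of the form $V=F\rtimes\Z$, with $F$ finite. Thus $\cH_*^\Gamma(\Efin\to E\cN)$ is assembled from the groups $\cH^V_*(\Efin\to pt)$, for negligible $V$ of this form. These are the groups $h_*(V)$ for any non-zero weight on $V$, and they vanish in negative dimensions. Write $N(V)\subset K_0(\Z V)$ for the sum of the two Nil-groups of $V$. We conclude that
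\begin{equation}\label{quot}
s_0(\Gamma)\cong c(\Gamma)\Big/\big\langle\text{images of }N(V),\ V=F\rtimes\Z\text{ negligible}\big\rangle.
\end{equation}

Let $q=p^k$ and $\Gamma_0=(\Fp^{k+1}\rtimes_\sigma\Z)\times\langle\gamma\rangle$. This is a CAT(0) group, and $s_0(\Gamma_0)\cong(\Z/q)^2$ by the proof of Proposition \ref{base}. We now kill the subgroups in \eqref{quot}, one element at a time.

Suppose that $\Gamma_n$ is a marked CAT(0) group, $V=F\rtimes\Z\le\Gamma_n$ is negligible, and $x\in N(V)$. If $w(V)\ne0$, form the cone $CV$. If $w(V)=0$, form $CV$ using some non-zero weight on $V$, and then give $CV$ the weight zero. By Proposition \ref{acyclic} and the naturality of \eqref{two}, $x$ maps to zero in $K_0(\Z V')$ for some finitely generated $V'$ with $V\le V'\le CV$. The group $V'$ is virtually abelian. Put $\Gamma_{n+1}=\Gamma_n*_VV'$. An amalgam of CAT(0) groups along a virtually cyclic subgroup is CAT(0) \cite[Corollary II.11.19]{BH}. So $\Gamma_{n+1}$ is a marked CAT(0) group.

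In $\Gamma_{n+1}$, the subgroup $\Gamma_n$ is tight and $V'$ is negligible. If $w(V)\ne0$, this follows from Lemma \ref{tight}(1). If $w(V)=0$, then $V'$ has weight zero, and an element of non-zero weight fixes at most one vertex of the Bass--Serre tree; so any element conjugating $\gamma^j$, $j\ge1$, into $\Gamma_n$ lies in $\Gamma_n$. In both cases $s_0(\Gamma_{n+1})\cong s_0(\Gamma_n)$, by Lemma \ref{tight}(2).

Each $\Gamma_n$ has only countably many pairs $(V,x)$. We can therefore arrange the sequence so that every pair is eventually treated. The union $\Gamma$ is countable and in $\FJ$, and \eqref{quot} gives $c(\Gamma)\cong s_0(\Gamma)\cong(\Z/q)^2$. This completes the proof of {\bf Theorem D}.

\section{Concluding remarks}\label{concluding}

\subsection{Finitely presented groups}
The groups in {\bf Theorem C} come from an infinite sequence of amalgamations. Higman's embedding theorem does not obviously help, since one has to control the normalizers of the finite subgroups. So the following question remains open.

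\medskip
\noindent{\bf Question:} Can $NK_i(\Z G,\alpha)$ be finite and non-trivial for a finitely presented group $G$?

\subsection{Noetherian rings}
The rings of Lemma \ref{cover} are neither Noetherian nor commutative. By {\bf Theorem B}, no positive power of $\alpha$ is inner in any example with a non-zero finitely generated Nil-group.

\medskip
\noindent{\bf Question:} If $R$ is Noetherian, or commutative, is $NK_i(R,\alpha)$ trivial or infinitely generated for every automorphism $\alpha$?

\end{document}
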